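\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mS}{\mathsf{S}}

\begin{document}

\title{Weighted groves from a single star-triangle table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
George proved that the Boltzmann measure on groves defined by a $Y-\Delta$ consistent conductance function is sampled by grove shuffling, has a product formula for its partition function, and is encoded by a generalized cube recurrence. We give a short, self-contained proof based on one table of local weights and one identity between monomials. The grove formula of Carroll and Speyer comes out as a consequence. The same table gives George's linear system for the edge probability generating functions, with no use of the cube recurrence.
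\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cO=\Z^3_{\leq 0}$, ordered coordinatewise, and let $\epsilon_a,\epsilon_b,\epsilon_c$ be the standard basis of $\Z^3$. Subscripts on a point denote steps downward: $v_a=v-\epsilon_a$, $v_{ab}=v-\epsilon_a-\epsilon_b$, and so on. The letters $q,s,t$ always stand for $a,b,c$ in some order, and a sum over $q$ has three terms. The \textit{cube recurrence} at $v$, for a function $f:\cO\to\R_{>0}$, is the equation
\begin{equation}\label{cube}
f(v)f(v_{abc})=\sum_q f(v_q)f(v_{st}).
\end{equation}
Let $\cU$ be a finite upward closed subset of $\cO$ and put $\cL=\cO\setminus\cU$. The recurrence determines $f$ on $\cU$ from its values on the \textit{set of initial conditions}
$$
\cI=\{v\in\cL: v+(1,1,1)\notin\cL\}.
$$

Fomin and Zelevinsky \cite{FZ02} proved that $f(0)$ is a Laurent polynomial in these values. Carroll and Speyer \cite{CS04} identified its monomials with spanning forests called \textit{groves}, using a local move now known as grove shuffling. Petersen and Speyer \cite{PS05} found the generating function for the edge probabilities of a uniformly random grove, and deduced an arctic circle theorem.

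George \cite{Geo17} extended this theory to the Boltzmann measures of all $Y-\Delta$ consistent conductance functions. His main theorem \cite[Theorem 2.4]{Geo17}, which is Theorem \ref{main} below, makes four assertions:
\begin{itemize}
\item the partition function is a product over $\cU$;
\item weighted grove shuffling samples the measure;
\item the probabilities are normalized Carroll--Speyer monomials;
\item the expected value of the grove monomial solves a generalized cube recurrence.
\end{itemize}
His proof takes the results of \cite{CS04} as given and carries all four assertions through an induction, with three local cases for each. He then differentiates the generalized recurrence, as was done in \cite{PS05} and, for the octahedron recurrence, in \cite{DS14}. This leads to linear systems for the generating functions \cite[Theorems 2.8 and 4.1]{Geo17}.

Here we prove all three theorems directly from the definition of a grove. There is one local computation, Table \ref{table}, and the first two assertions are read from it. Three observations do the rest.
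\begin{itemize}
\item The third assertion reduces to an identity that holds for every choice of diagonals and every positive $f$ (Lemma \ref{monomial}). Since no connectivity is required, we may flip diagonals one at a time and check it on a single configuration.
\item If $g$ solves the generalized recurrence, then $fg$ solves the ordinary one. So the fourth assertion follows by applying the third to $f$ and to $fg$.
\item The table shows that the matrix of creation rates is a left inverse of an explicit triangular matrix. The linear system says that it is also a right inverse (Theorem \ref{system}).
\end{itemize}
In particular, the recurrence is never substituted into a sum over groves and is never differentiated. The arctic curves in \cite[Section 5]{Geo17} are examples obtained by applying the asymptotic methods of \cite{BP11} to the linear system. We do not revisit that analysis.

Several of the ingredients are known. The local move comes from \cite{CS04}, and its weights from \cite{Geo17}. Table \ref{table} is the spanning forest form of Kennelly's star-triangle relation \cite{Kenn1899}; sorting forests by the partition they induce on a boundary is standard for resistor networks (see \cite{KW11,Lam18}). Invariance of a partition function under a local move was used to solve related recurrences in \cite{Spe07,KP16,Mel18}. The change of variables $f\mapsto C^f$ is from \cite{FZ02,GK13}, and Lemma \ref{potential} is \cite[Lemma 2.2]{Geo17}. Lemma \ref{creation} and its proof are \cite[Theorem 2]{PS05} with weights inserted. Extracting generating functions directly from a shuffling algorithm goes back to work of Gessel, Ionescu and Propp on the Aztec diamond (see \cite{CEP96}). We include proofs of everything we use.

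\section{Groves and their measures}

\subsection{Groves}\label{groves}

For $v\in\cO$, the \textit{rhombus} $r_q(v)=\{v,v_s,v_t,v_{st}\}$ has \textit{long diagonal} $\{v_s,v_t\}$ and \textit{short diagonal} $\{v,v_{st}\}$. Since $\cL$ is downward closed, testing the highest and lowest vertices gives
\begin{equation}\label{rhombi}
r_q(v)\subset\cI\quad\Longleftrightarrow\quad v\in\cL\ \text{ and }\ v+\epsilon_q\notin\cL.
\end{equation}

To \textit{remove the cube at $v$} is to move a maximal element $v$ of $\cL$ into $\cU$. In $\cI$, this replaces $v$ by $v_{abc}$. By \eqref{rhombi}, it replaces the three \textit{upper faces} $r_q(v)$ by the three \textit{lower faces} $r_q(v_q)$. All other rhombi persist, so they contain neither $v$ nor $v_{abc}$. Let $\cI_0$ be the set of initial conditions with $\cU=\emptyset$, which consists of the points of $\cO$ with a zero coordinate. Any $\cI$ can be reached from $\cI_0$ by removing the cubes of $\cU$, for example in order of decreasing coordinate sum.

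A \textit{configuration} on $\cI$ is a graph with vertex set $\cI$ whose edges are one diagonal from each rhombus in $\cI$, only finitely many of them long. The \textit{boundary sets} at radius $R$ are:
\begin{itemize}
\item the pairs $\{(0,l,m),(l,0,m)\}$, $\{(l,m,0),(0,m,l)\}$, $\{(m,0,l),(m,l,0)\}$, where $0>l>m$ and $l+m\in\{-R-1,-R-2\}$;
\item the triple $\{(0,l,l),(l,0,l),(l,l,0)\}$, where $2l\in\{-R-1,-R-2\}$;
\item the singletons $\{(m,0,0)\}$, $\{(0,m,0)\}$, $\{(0,0,m)\}$, where $m\leq -R-1$.
\end{itemize}
As in \cite{CS04,Geo17}, a configuration is a \textit{grove} if, for all large $R$, each boundary set lies in a single component and each component contains exactly one boundary set. We write $\cG(\cI)$ for the set of groves on $\cI$.

\begin{lemma}\label{base}
The configuration $G_0$ with no long diagonals is the unique grove on $\cI_0$.
\end{lemma}

\begin{proof}
One component of $G_0$ consists of three rays from the origin. Each of the others consists of two rays from a nonzero point of an axis. The boundary sets are one from each of these components, so $G_0$ is a grove.

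Suppose that a grove on $\cI_0$ has a long diagonal, say in the plane $i=0$. Choose such a diagonal, in $r_a(0,j,k)$, with $j+k$ minimal. By minimality, the disjoint rays $(0,j-1-n,k-n)$ and $(0,j-n,k-1-n)$, $n\geq0$, which start at its endpoints, are paths of short diagonals in the grove. For large $R$, each ray meets a boundary set. No boundary set has two points in the plane $i=0$, so one component contains two boundary sets, a contradiction.
\end{proof}

For a configuration $G$ on $\cI$ and a positive function $f$, set
$$
m_f(G)=\prod_{v\in\cI}f(v)^{\deg_G(v)-2}.
$$
In $G_0$ the origin has degree $3$ and all other vertices have degree $2$, so $m_f(G_0)=f(0)$. Any configuration differs from $G_0$ in finitely many edges, so the product is always finite.

\subsection{Conductances and the cube recurrence}

A \textit{conductance function} $C$ assigns a number $C_q(v)>0$ to the long diagonal of each rhombus $r_q(v)$. The weight $w_C$ of a set of diagonals is the product of the conductances of its long diagonals. The partition function and the Boltzmann measure are
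$$
Z_\cI=\sum_{G\in\cG(\cI)}w_C(G),\qquad \PP^C_\cI(G)=\frac{w_C(G)}{Z_\cI}.
$$
Define
$$
\Delta(v)=\Big(\sum_q C_s(v)C_t(v)\Big)^{-1},\qquad \pi_q(v)=\Delta(v)C_s(v)C_t(v),
$$
so that $\pi_a+\pi_b+\pi_c=1$. We call $C$ \textit{$Y-\Delta$ consistent at $v$} if
\begin{equation}\label{yd}
C_q(v_q)=\Delta(v)C_q(v)\qquad\text{for }q=a,b,c,
\end{equation}
and \textit{$Y-\Delta$ consistent} if this holds at every $v\in\cO$. In that case $\pi_q(v)=C_s(v_s)C_t(v_t)/\Delta(v)$, so $\pi_a,\pi_b,\pi_c$ are the shuffling probabilities $U,V,W$ of \cite{Geo17}. The \textit{generalized cube recurrence} at $v$ is
\begin{equation}\label{gen}
g(v)g(v_{abc})=\sum_q\pi_q(v)\,g(v_q)g(v_{st}).
\end{equation}

For an arbitrary $f:\cO\to\R_{>0}$, put
$$
C^f_q(v)=\frac{f(v_s)f(v_t)}{f(v)f(v_{st})},\qquad
\Delta^f(v)=\frac{f(v)f(v_{ab})f(v_{bc})f(v_{ca})}{f(v_{abc})f(v_a)f(v_b)f(v_c)}.
$$
Cancelling factors gives
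\begin{equation}\label{cancel}
C^f_q(v_q)=\Delta^f(v)C^f_q(v),\qquad
\Delta^f(v)C^f_s(v)C^f_t(v)=\frac{f(v_q)f(v_{st})}{f(v)f(v_{abc})}.
\end{equation}
Summing the second identity over $q$, we see that $C^f$ is consistent at $v$ if and only if $f$ satisfies \eqref{cube} at $v$. When this holds, $C=C^f$ has
\begin{equation}\label{dictionary}
\Delta(v)=\Delta^f(v),\qquad \pi_q(v)=\frac{f(v_q)f(v_{st})}{f(v)f(v_{abc})}.
\end{equation}

\begin{lemma}\label{potential}
Every $Y-\Delta$ consistent $C$ equals $C^f$ for some positive solution $f$ of the cube recurrence.
\end{lemma}

\begin{proof}
Set $f=1$ on the axes, and define the other values in order of decreasing coordinate sum. A point whose only zero coordinate is the $q$-coordinate has the form $v_{st}$; choose $f$ there so that $C^f_q(v)=C_q(v)$. A point with no zero coordinate has the form $v_{abc}$; choose $f$ there so that $\Delta^f(v)=\Delta(v)$. Then $C^f_q=C_q$ where the $q$-coordinate vanishes, and hence everywhere by \eqref{yd} and \eqref{cancel}. As $C^f$ is consistent, $f$ satisfies \eqref{cube}.
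\end{proof}

\begin{lemma}\label{monomial}
For every $f:\cO\to\R_{>0}$ and every configuration $G$ on $\cI$,
$$
\frac{m_f(G)}{f(0)}=\frac{w_{C^f}(G)}{\prod_{v\in\cU}\Delta^f(v)}.
$$
\end{lemma}

\begin{proof}
Changing the diagonal of $r_q(v)$ from short to long multiplies both sides by $C^f_q(v)$. We may therefore assume that all diagonals are short. On $\cI_0$, both sides are then $1$. Removing the cube at $v$ replaces the star joining $v$ to $v_{ab},v_{bc},v_{ca}$ by the star joining $v_{abc}$ to $v_a,v_b,v_c$ (Figure \ref{faces}). The center of each star has exponent $1$ in $m_f$, so both sides are divided by $\Delta^f(v)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\foreach \shift/\rot/\ctr in {0/0/{v},4/60/{v_{abc}}}{
\begin{scope}[xshift=\shift cm]
\draw[gray!50] (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
\begin{scope}[rotate=\rot]
\draw[thick,dashed] (90:1)--(210:1)--(330:1)--cycle;
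\draw[thick] (0,0)--(30:1) (0,0)--(150:1) (0,0)--(270:1);
\end{scope}
\node[fill=white,inner sep=1.5pt] at (0,0) {$\ctr$};
\node at (90:1.2) {$v_a$};  \node at (150:1.25) {$v_{ab}$};
\node at (210:1.25) {$v_b$}; \node at (270:1.2) {$v_{bc}$};
\node at (330:1.25) {$v_c$}; \node at (30:1.25) {$v_{ca}$};
\end{scope}}
\end{tikzpicture}
\caption{Short diagonals (solid) and long diagonals (dashed) of the upper faces (left) and the lower faces (right) of a cube.}\label{faces}
\end{figure}

\subsection{Grove shuffling}

Suppose that removing the cube at $v$ turns $\cI$ into $\cI'$, and that $C$ is consistent at $v$. The upper faces and the lower faces fill the same hexagon, with centers $v$ and $v_{abc}$ respectively. A configuration on $\cI$ (or $\cI'$) consists of a choice $H$ of diagonals outside the hexagon, together with an upper (or lower) \textit{filling} of the hexagon by three diagonals.

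Three long diagonals would isolate the center, which cannot happen in a grove. We discard that filling. Each of the other seven joins the center to the hexagon and partitions the six vertices of the hexagon into connected blocks. Call this partition the \textit{type} of the filling. Table \ref{table}, read off from Figure \ref{faces}, lists the five types that occur, with the total weight of the fillings of each type. The last column uses \eqref{yd}; its first entry is $\sum_q C_s(v_s)C_t(v_t)=\Delta(v)^2\Delta(v)^{-1}$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|cc|cc}
 & & \multicolumn{2}{c|}{upper fillings} & \multicolumn{2}{c}{lower fillings}\\
type & blocks of size $>1$ & long diagonals & weight & long diagonals & weight\\ \hline
$+$ & $\{v_{ab},v_{bc},v_{ca}\}$ & none & $1$ & any two & $\Delta(v)$\\
$q$ & $\{v_s,v_t\},\ \{v_{qs},v_{qt}\}$ & in $r_q$ only & $C_q(v)$ & in $r_q$ only & $\Delta(v)C_q(v)$\\
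$-$ & $\{v_a,v_b,v_c\}$ & any two & $\Delta(v)^{-1}$ & none & $1$
\end{tabular}
\medskip
\caption{The five types. Among the three fillings marked ``any two'', the one that is short in $r_q$ carries the fraction $\pi_q(v)$ of the weight.}\label{table}
\end{table}

\textit{Shuffling} at $v$ keeps $H$ and replaces the upper filling by a lower filling of the same type, chosen with probability proportional to its weight. Explicitly, two long diagonals are deleted, a single one moves to the parallel face, and if there are none then two are created, with probabilities $\pi_a(v),\pi_b(v),\pi_c(v)$ for the three choices. This is the move of \cite[Section 2.3]{Geo17}.

\begin{theorem}[{\cite[Theorem 2.4]{Geo17}}]\label{main}
Let $\cI$ be any set of initial conditions, and let $C$ be $Y-\Delta$ consistent at every point of $\cU$.
\begin{enumerate}
\item[(i)] $Z_\cI=\prod_{v\in\cU}\Delta(v)$.
\item[(ii)] Start from $G_0$ and shuffle at the cubes of $\cU$, in any order in which they can be removed. The result is a grove with law $\PP^C_\cI$.
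\end{enumerate}
Suppose also that $C=C^f$; by Lemma \ref{potential}, such an $f$ exists whenever $C$ is consistent everywhere.
\begin{enumerate}
\item[(iii)] For every grove $G$, $\PP^C_\cI(G)$ equals $\PP^f_\cI(G):=m_f(G)/f(0)$.
\item[(iv)] If $g$ is computed from its values on $\cI$ by the recurrence \eqref{gen}, then
$$
g(0)=\sum_{G\in\cG(\cI)}\PP^C_\cI(G)\,m_g(G).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Consider first a single removal, from $\cI$ to $\cI'$. Add to $H$ an upper or lower filling of type $\tau$. The center is joined to the hexagon, so every component meets $\cI\cap\cI'$. The partition of $\cI\cap\cI'$ into components depends only on $(H,\tau)$, and for large $R$ all the boundary sets lie in $\cI\cap\cI'$. Hence $(H,\tau)$ alone decides whether we have a grove, and the same pairs $(H,\tau)$ occur on $\cI$ and on $\cI'$. In particular, if $\cG(\cI)$ is finite then so is $\cG(\cI')$.

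By Table \ref{table}, the total weight of the groves with a given $(H,\tau)$ is $\Delta(v)$ times as large on $\cI'$ as on $\cI$. Thus $Z_{\cI'}=\Delta(v)Z_\cI$, and $(H,\tau)$ has the same law under $\PP^C_\cI$ and $\PP^C_{\cI'}$. Shuffling keeps $(H,\tau)$ and draws the filling from its conditional law under $\PP^C_{\cI'}$, so it carries $\PP^C_\cI$ to $\PP^C_{\cI'}$. Iterating from Lemma \ref{base} proves (i) and (ii).

By (i) and \eqref{dictionary}, the right side of Lemma \ref{monomial} is $w_C(G)/Z_\cI$. This is (iii).

Assertion (iv) is an identity of rational functions in the initial values, so we may take these to be positive. Extend $g$ by $1$ outside $\cI\cup\cU$. Multiplying \eqref{gen} by $f(v)f(v_{abc})$ and using \eqref{dictionary} shows that $fg$ satisfies \eqref{cube} on $\cU$. So (iii) applies to $C^{fg}$ as well as to $C^f$, and
$$
1=\sum_{G\in\cG(\cI)}\frac{m_{fg}(G)}{f(0)g(0)}
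=\sum_{G\in\cG(\cI)}\frac{m_f(G)}{f(0)}\,\frac{m_g(G)}{g(0)}
=\frac{1}{g(0)}\sum_{G\in\cG(\cI)}\PP^C_\cI(G)\,m_g(G).
$$
This proves (iv).
\end{proof}

\begin{remark}
Summing (iii) over all groves gives the Carroll--Speyer formula $f(0)=\sum_G m_f(G)$. The version with edge variables follows in the same way. Let $\lambda_q(v)>0$ be independent of the $q$-coordinate of $v$, and let $g>0$ satisfy \eqref{gen} on $\cU$ with $\lambda_s\lambda_t$ in place of $\pi_q$. By \eqref{cancel}, the conductances $\lambda_qC^g_q$ are consistent on $\cU$, with $\Delta=\Delta^g$. Now (i) and Lemma \ref{monomial} give $g(0)=\sum_G w_\lambda(G)m_g(G)$.
\end{remark}

\subsection{Creation rates}

From now on $C$ is $Y-\Delta$ consistent. Let $p_q(v)$ be the probability under $\PP^C_\cI$ that $r_q(v)$ carries its long diagonal, where $\cI$ is any set of initial conditions containing $r_q(v)$. The choice of $\cI$ does not matter. Indeed, by \eqref{rhombi}, $\cU$ omits $v$ and contains $\{u\in\cO:u\geq v+\epsilon_q\}$. We may shuffle at these cubes first, and the remaining shuffles do not touch $r_q(v)$. The same argument shows that
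\begin{equation}\label{zero}
p_q(v)=0\qquad\text{if } v+\epsilon_q\notin\cO.
\end{equation}
The \textit{creation rate} at $v$ is $E(v)=1-\sum_q p_q(v)$.

\begin{lemma}\label{creation}
For all $v\in\cO$, we have $p_q(v_q)-p_q(v)=(1-\pi_q(v))E(v)$.
\end{lemma}

\begin{proof}
Take $\cU=\{u\in\cO:u\geq v,\ u\neq v\}$ and shuffle at $v$. Let $\rho_\tau$ be the probability of type $\tau$, which is the same before and after. By Table \ref{table},
$$
p_q(v)=\rho_q+(1-\pi_q(v))\rho_-,\qquad p_q(v_q)=\rho_q+(1-\pi_q(v))\rho_+.
$$
Summing the first equation over $q$ gives $E(v)=1-\sum_q\rho_q-2\rho_-=\rho_+-\rho_-$. Now subtract the first equation from the second.
\end{proof}

\section{Generating functions for edge probabilities}

\subsection{The linear system}

For $\mu\in\cO$, let $E^\mu$ and $p^\mu_q$ be the creation rates and edge probabilities of the translated conductances $v\mapsto C_q(v+\mu)$. Write $(x_a,x_b,x_c)=(x,y,z)$ and $\mathbf{x}^{(i,j,k)}=x^iy^jz^k$, and define formal power series
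$$
F^\mu=\sum_{v\in\cO}E^\mu(v)\,\mathbf{x}^{-v},\qquad
G^\mu_q=\sum_{v\in\cO}p^\mu_q(v)\,\mathbf{x}^{-v}.
$$
Let $A$ be the following operator on families $\Phi=(\Phi^\mu)_{\mu\in\cO}$ of power series:
$$
(A\Phi)^\mu=\Phi^\mu+xyz\,\Phi^{\mu_{abc}}-\sum_q\pi_q(\mu)\big(x_q\Phi^{\mu_q}+x_sx_t\Phi^{\mu_{st}}\big).
$$

\begin{theorem}[cf.\ {\cite[Theorems 2.8 and 4.1]{Geo17}}]\label{system}
For every $Y-\Delta$ consistent $C$ and every $\mu\in\cO$,
$$
(AF)^\mu=1,\qquad (AG_q)^\mu=\frac{x_q}{1-x_q}\big(\pi_s(\mu)+\pi_t(\mu)\big).
$$
\end{theorem}

\begin{proof}
We work with real matrices $\mM=(\mM_{\mu\nu})_{\mu,\nu\in\cO}$ whose entries vanish unless $\nu\leq\mu$. Intervals in $\cO$ are finite, so these matrices form a ring. A matrix with ones on the diagonal has the two-sided inverse $\sum_{n\geq0}(1-\mM)^n$, in which each entry is a finite sum.

For $\nu\leq\mu$, put $\mE_{\mu\nu}=E^\mu(\nu-\mu)$ and $(\mP_q)_{\mu\nu}=p^\mu_q(\nu-\mu)$. Let $\mD_q$ be diagonal with entries $\pi_q(\mu)$. Let $\mS_q$ have ones in the positions $(\mu,\mu_q)$ and zeros elsewhere; the $\mS_q$ commute with one another. The definition of $E$ gives the first identity below, and Lemma \ref{creation} together with \eqref{zero} gives the second:
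\begin{equation}\label{matrices}
\mE+\sum_q\mP_q=\prod_q(1-\mS_q)^{-1},\qquad
\mP_q(1-\mS_q)=\mE(\mD_s+\mD_t)\mS_q.
\end{equation}
Multiply the first on the right by $\prod_q(1-\mS_q)$ and substitute the second. We get $\mE\mA=1$, where
$$
\mA=\prod_q(1-\mS_q)+\sum_q(\mD_s+\mD_t)\mS_q(1-\mS_s)(1-\mS_t).
$$
Insert $\sum_q\mD_q=1$ in front of the first product and collect the terms beginning with each $\mD_q$:
$$
\mA=\sum_q\mD_q(1-\mS_q)(1-\mS_s\mS_t)=1+\mS_a\mS_b\mS_c-\sum_q\mD_q(\mS_q+\mS_s\mS_t).
$$
This matrix has ones on the diagonal, so its left inverse $\mE$ is also a right inverse. With \eqref{matrices}, this yields
\begin{equation}\label{right}
\mA\mE=1,\qquad \mA\mP_q=(\mD_s+\mD_t)\mS_q(1-\mS_q)^{-1}.
\end{equation}

Finally, encode row $\mu$ of a matrix $\mM$ by the series $\sum_\nu\mM_{\mu\nu}\mathbf{x}^{\mu-\nu}$. The rows of $\mE$ and $\mP_q$ become $F^\mu$ and $G_q^\mu$. The series of row $\mu$ of $\mS_q\mM$ is $x_q$ times the series of row $\mu_q$ of $\mM$. Thus left multiplication by $\mA$ becomes $A$, and \eqref{right} becomes the theorem.
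\end{proof}

\subsection{Periodic conductances}

\begin{corollary}[{\cite[Theorem 4.1]{Geo17}}]\label{periodic}
Suppose that each $\pi_q(\mu)$ depends only on the class of $\mu$ modulo a subgroup $\Lambda\subset\Z^3$ of finite index. Then so do $F^\mu$ and $G^\mu_q$, and the equations of Theorem \ref{system} are finite linear systems indexed by $\Z^3/\Lambda$. They determine $F^\mu$ and $G^\mu_q$ as rational functions.
\end{corollary}

\begin{proof}
Shuffling uses the conductances only through the $\pi_q$, so the first claim follows from Theorem \ref{main}(ii). On $\Lambda$-periodic families, $A$ acts by a finite square matrix of polynomials. This matrix is the identity at $x=y=z=0$, so it is invertible.
\end{proof}

The conductances in \cite[Section 4]{Geo17} are lifted from the torus graph $T_{m,n}$ and have period $N$ under a cluster modular transformation. In coordinates, they are invariant under translation by $(-m,m,0)$ and $(0,n,-n)$, while translation by $(-N,0,0)$ multiplies them by a constant on each layer $i+j+k=\mathrm{const}$. Each $\pi_q(v)$ is homogeneous of degree zero in $C_a(v),C_b(v),C_c(v)$. Hence Corollary \ref{periodic} applies, with $\Lambda$ generated by these three vectors.

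For example, the uniform measure has $\pi_q=1/3$ and $\Lambda=\Z^3$. We recover the generating function of \cite{PS05}, in the indexing of \cite[Section 5.1]{Geo17}:
$$
G_a=\frac{2x}{3(1-x)}\cdot\frac{1}{1+xyz-\frac13(x+y+z+xy+yz+zx)}.
$$

\section{Further questions}

\begin{itemize}
\item Lemma \ref{creation} needs only that shuffling acts affinely on edge probabilities. Is there a similar relation for the models of \cite{KP16,Mel18}, which would give their generating functions without differentiating a recurrence?
\item George asks whether the leading homogeneous part of $\det A$ at $(1,1,1)$ always defines a winding curve \cite[Section 6]{Geo17}. Can this be seen from the expression $\mA=\sum_q\mD_q(1-\mS_q)(1-\mS_s\mS_t)$?
\end{itemize}

\begin{thebibliography}{Kenn1899}

\bibitem[BP11]{BP11} Baryshnikov Y., Pemantle R.: {\it Asymptotics of multivariate sequences, part III: quadratic points}. Adv. Math. 228 (2011), 3127--3206.

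\bibitem[CS04]{CS04} Carroll G., Speyer D.: {\it The cube recurrence}. Electron. J. Combin. 11 (2004). arXiv:math/0403417.

\bibitem[CEP96]{CEP96} Cohn H., Elkies N., Propp J.: {\it Local statistics for random domino tilings of the Aztec diamond}. Duke Math. J. 85 (1996). arXiv:math/0008243.

\bibitem[DS14]{DS14} Di Francesco P., Soto-Garrido R.: {\it Arctic curves of the octahedron equation}. arXiv:1402.4493.

\bibitem[FZ02]{FZ02} Fomin S., Zelevinsky A.: {\it The Laurent phenomenon}. Adv. in Appl. Math. 28 (2002), 119--144.

\bibitem[Geo17]{Geo17} George T.: {\it Grove arctic curves from periodic cluster modular transformations}. arXiv:1711.00790. Numbering refers to the preprint.

\bibitem[GK13]{GK13} Goncharov A. B., Kenyon R.: {\it Dimers and cluster integrable systems}. Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013). arXiv:1107.5588.

\bibitem[Kenn1899]{Kenn1899} Kennelly A. E.: {\it Equivalence of triangles and stars in conducting networks}. Electrical World and Engineer 34 (1899), 413--414.

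\bibitem[KP16]{KP16} Kenyon R., Pemantle R.: {\it Double-dimers, the Ising model and the hexahedron recurrence}. arXiv:1308.2998.

\bibitem[KW11]{KW11} Kenyon R., Wilson D.: {\it Boundary partitions in trees and dimers}. Trans. Amer. Math. Soc. 363 (2011), 1325--1364.

\bibitem[Lam18]{Lam18} Lam T.: {\it Electroid varieties and a compactification of the space of electrical networks}. arXiv:1402.6261.

\bibitem[Mel18]{Mel18} Melotti P.: {\it The free-fermionic $C_2^{(1)}$ loop model, double dimers and Kashaev's recurrence}. arXiv:1708.03239.

\bibitem[PS05]{PS05} Petersen T. K., Speyer D.: {\it An arctic circle theorem for groves}. J. Combin. Theory Ser. A 111 (2005), 137--164.

\bibitem[Spe07]{Spe07} Speyer D.: {\it Perfect matchings and the octahedron recurrence}. J. Algebraic Combin. 25 (2007), 309--348.

\end{thebibliography}

\end{document}
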